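\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Building Space-Time Meshes\\with Nearly the Fewest Tents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many tents are needed to extend a simplicial mesh of a domain $X\subset\Real^d$, with $n$ vertices, to a causal mesh of $X\times[0,T]$. For planar domains, Erickson, Guoy, Sullivan, and \"Ung\"or gave the bound $2T\sum_p 1/\omega_p$, up to rounding, where $\omega_p$ is the smallest altitude at vertex~$p$. We prove the bound $\frac{d+1}{2}T\sum_p 1/\omega_p+n$ for every mesh in every dimension, and we show that for $d\ge6$ the coefficient cannot be lowered below $\frac{d-1}{2}$. For meshes whose simplices have bounded aspect ratio, however strongly graded, we give an approximation scheme: for any fixed $\delta>0$, it pitches at most $(1+\delta)\OPT+n$ tents, where $\OPT$ is the minimum possible number. After preprocessing, both algorithms spend constant time on each element.
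\end{abstract}

\section{Introduction}

In a hyperbolic problem, information travels at finite speed. Space-time discontinuous Galerkin methods take advantage of this by dividing space-time into small patches that can be solved one after another. The usual way to produce such patches is \emph{tent pitching}, which repeatedly moves one vertex of a space mesh forward in time. Each tent costs one call to the numerical solver, so we would like to use as few tents as possible.

Existing algorithms are greedy. They raise each tent as far as they can, subject to extra constraints that keep later tents from becoming too short. Their analyses bound the height of a single tent from below, and so lose at least a constant factor against the best mesh.

In this paper, we plan the tents in advance. A simple plan, which gives each vertex its own fixed step, already improves the main theorem of Erickson, Guoy, Sullivan, and \"Ung\"or~\cite{EGSU} and extends it to all dimensions with an asymptotically optimal coefficient. A more elaborate plan removes the constant-factor loss altogether when the space mesh is well shaped.

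Section~\ref{S:problem} defines the problem and compares our results with earlier ones. Section~\ref{S:front} gives the algorithm for arbitrary meshes. The approximation scheme occupies the next two sections: Section~\ref{S:slab} cuts a thin slab out of an optimal mesh, and Section~\ref{S:graded} assembles slabs of different heights over a graded domain. We prove the lower bound in Section~\ref{S:lower} and close with open problems in Section~\ref{S:outro}.

\section{Causal Tent Meshes}
\label{S:problem}

The input is a target time $T>0$ and a \emph{ground mesh} $M$, a finite pure $d$-dimensional simplicial complex with $n$ vertices whose union is $X\subset\Real^d$. By a simplex of $M$ we mean a $d$-simplex. For a vertex $p$ of a simplex $\sigma$, the \emph{altitude} $w_p(\sigma)$ is the distance from $p$ to the hyperplane of the opposite facet. We write
\[
 \omega_p=\min_{\sigma\ni p}w_p(\sigma),\qquad W=\sum_p\frac1{\omega_p}.
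\]
The \emph{aspect ratio} of a simplex is its diameter divided by its smallest altitude.

A \emph{front} is a continuous function $t\colon X\to\Real$ that is affine on each simplex; it is determined by its values at the vertices. Its \emph{slope} is the maximum of $\norm{\nabla t}$ over all simplices. A \emph{lift} increases the value at one vertex $p$. The region between the old and new fronts is a \emph{tent}. It consists of $\deg(p)$ space-time elements, one above each simplex that contains $p$.

A \emph{schedule from $0$ to $T$} is a finite sequence of lifts that turns the constant front $0$ into the constant front $T$. Its tents form a simplicial mesh of $X\times[0,T]$. The slope of a schedule is the largest slope of any of its fronts. We take the wave speed to be $1$, so the cone constraint of~\cite{EGSU} says that the slope is at most $1$. Such a schedule is \emph{causal}, and its tents can be solved one at a time. Let $\OPT(T)$ be the minimum number of lifts in a causal schedule from $0$ to $T$. Any vertex may be lifted, whether or not it is a local minimum of the front.

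Running times refer to a real RAM that can round to integers and to powers of two.

\subsection*{Previous Results}

\"Ung\"or and Sheffer~\cite{US} introduced tent pitching for ground meshes with acute dihedral angles. Erickson et al.~\cite{EGSU} removed the angle condition by adding a \emph{progress constraint} with a parameter $0<\e\le1/2$. In the plane, every tent they pitch at $p$, except possibly the last, has height at least $\e\omega_p$. Their main theorem therefore bounds the number of tents by $TW/\e$, up to rounding at each vertex. At best this is $2TW$, four times the elementary lower bound in Lemma~\ref{L:lower} below. In higher dimensions they recurse on facets, and the permitted slopes shrink by factors that depend on the shape of the simplex.

Thite~\cite{Thite04,Thite05} extended the method to wave speeds that change with the solution, and proved that the number of elements is not much larger than in an optimal causal mesh. Adaptive versions are due to Abedi et al.~\cite{Abedi} for two space dimensions and Mont~\cite{Mont} for three. Gopalakrishnan, Sch\"oberl, and Wintersteiger~\cite{GSW} constrain the slope along each edge, using a constant that depends on the shape regularity of the mesh. We know of no earlier planar bound with coefficient below $2$, no lower bound on the coefficient that grows linearly with $d$, and no approximation scheme.

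\subsection*{New Results}

We prove three theorems.
\begin{itemize}
\item Every ground mesh has a causal schedule with at most $\frac{d+1}2TW+n$ lifts (Theorem~\ref{Th:any}). In the plane, this lowers the coefficient from $2$ to $3/2$. In every dimension, the schedule is within a factor $d+1$ of optimal, whatever the shapes of the simplices.
\item If the dimension and the aspect ratios are bounded, then for any fixed $\delta>0$ we can efficiently compute a causal schedule with at most $(1+\delta)\OPT(T)+n$ lifts (Theorem~\ref{Th:scheme}). There is no assumption on the shape of $X$ or on the relative sizes of the simplices.
\item For every $d\ge6$ and $\delta>0$, some mesh of a convex domain requires at least $(\frac{d-1}2-\delta)TW$ lifts for all $T$ (Theorem~\ref{Th:lower}). So the coefficient in the first result is within an additive $1$ of the best possible.
\end{itemize}

\section{Advancing the Front by a Clock}
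\label{S:front}

On a simplex $\sigma$, the barycentric coordinate of a vertex $p$ has a gradient of length $1/w_p(\sigma)$. Hence every affine function $f$ on $\sigma$ satisfies
\begin{equation}
 \boxed{\;\norm{\nabla f}\le\sum_{p\in\sigma}\frac{\abs{f(p)}}{w_p(\sigma)}\;}
 \label{eq:grad}
\end{equation}
where the sum is over vertices. In particular, changing a front by at most $\gamma\omega_p$ at every vertex $p$ changes its slope by at most $(d+1)\gamma$. The same observation gives a standard lower bound.

\begin{lemma}
\label{L:lower}
In a causal schedule from $0$ to $T$, each lift of $p$ has height at most $2\omega_p$. Thus $p$ is lifted at least $\ceil{T/(2\omega_p)}$ times, and $\OPT(T)\ge\max\{n,TW/2\}$.
\end{lemma}

\begin{proof}
On a simplex that attains $\omega_p$, a lift of height $h$ moves the gradient a distance $h/\omega_p$. The old and new gradients both lie in the unit ball.
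\end{proof}

By \eqref{eq:grad}, a front is causal if there is a number $s$ such that $\abs{t(p)-s}\le\omega_p/(d+1)$ for all $p$. Think of $s$ as a clock that runs from $0$ to $T$. A vertex may lag behind the clock as well as run ahead of it, so we pitch each tent when the clock passes the \emph{midpoint} of its pole. This is the order used by Webster's method of apportionment~\cite{BY}. Local time steps sequenced by a global clock also appear in asynchronous variational integrators~\cite{LMOW}.

\begin{theorem}
\label{Th:any}
For any ground mesh in $\Real^d$ and any $T>0$, there is a causal schedule from $0$ to $T$ that lifts each vertex $p$ exactly
\[
 k_p=\ceil{\frac{(d+1)T}{2\omega_p}}
\]
times. It has at most $\frac{d+1}2TW+n$ tents. Its numbers of tents and of elements are each at most $d+1$ times those of any causal schedule. For fixed $d$, it can be built in constant time per element.
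\end{theorem}

\begin{proof}
Let $h_p=T/k_p$. The $j$th lift of $p$ raises it to $jh_p$ and has \emph{key} $(j-\frac12)h_p$. Perform all lifts in order of key, breaking ties by vertex index.

Consider the front just after a lift with key $s$, and suppose a vertex $p$ has been lifted $j$ times. Then $(j-\frac12)h_p\le s\le(j+\frac12)h_p$. (When $j=0$ or $j=k_p$, one of these inequalities follows from $0\le s\le T$.) So $\abs{t(p)-s}\le h_p/2\le\omega_p/(d+1)$, and \eqref{eq:grad} applied to $t-s$ shows that the front is causal. Since $k_p\le(d+1)\ceil{T/(2\omega_p)}$ for every $p$, Lemma~\ref{L:lower} gives both comparisons.

There is no need to sort the keys. The fronts seen by a simplex depend only on the order of the lifts at its own vertices. So we may lift any vertex whose next lift precedes the next lifts of all its neighbors. The earliest remaining lift always qualifies. For each vertex we count the neighbors that it is waiting for, and we keep a list of the unfinished vertices whose count is zero. After a lift of $p$, these data can be updated in time proportional to $\deg(p)$.
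\end{proof}

\section{Cutting Just One Slab}
\label{S:slab}

To come close to $\OPT(T)$, we must use an optimal schedule itself, and not just the bound of Lemma~\ref{L:lower}. In this section and the next, every simplex has aspect ratio at most $\kappa$. We fix an integer $m\ge2$ and put $\gamma=1/m$. The constants hidden by $O(\cdot)$ depend only on $d$ and $\kappa$, except in running times, where they may also depend on $m$. Fix an optimal causal schedule from $0$ to $T$, and let $N_p$ be the number of times it lifts $p$.

We want a schedule from $0$ to a much smaller time $H$ that uses only about an $H/T$ fraction of the lifts. The obvious attempt is to clamp all vertex times to a random window of length $H$. This fails because clamping at the vertices can increase the slope by a constant factor on a simplex that straddles an end of the window. Smoothing the two corners of the clamp helps on very small simplices, but a graded mesh may also have simplices of diameter about $H$.

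We therefore replace the window by a union of many short windows, arranged so that the clamp is nearly affine \emph{at every scale}. The next lemma is a finite variant of Kahane's construction of smooth measures~\cite{Kahane}, which Hungerford used to construct smooth sets; see~\cite{NS}.

\begin{lemma}
\label{L:stair}
There are an integer $K$ and a continuous nondecreasing function $\psi\colon\Real\to[0,1]$, both depending only on $m$, with $\psi(0)=0$ and $\psi(m)=1$, such that the following hold.
\begin{enumerate}
\item[(a)] For every bounded interval $I$ there is a $\theta\in[0,1]$ such that
\[
 \abs{\psi(y)-\psi(y')-\theta(y-y')}\le5\gamma\abs I\qquad\text{for all }y,y'\in I.
\]
\item[(b)] The function $\psi$ is locally constant outside a union $S$ of $K$ closed intervals of total length at most $1+\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_j=m4^{-j}$. The intervals of \emph{level} $j$ are $[i\ell_j,(i+1)\ell_j)$ for integers $i$. We define functions $g_j$ that are constant on these intervals and take values in $\{0,\gamma,2\gamma,\dots,1\}$. Let $g_0=\gamma$ on $[0,m)$ and $g_0=0$ elsewhere.

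Call a level-$j$ interval \emph{active} if its value $v$ satisfies $0<v<1$. On inactive intervals, put $g_{j+1}=g_j$. For an active interval, let $\alpha=1$ if its left neighbor has value at least $v$, and $\alpha=-1$ otherwise. Define $\beta$ in the same way from its right neighbor. On its four quarters, from left to right, give $g_{j+1}$ the values
\[
 v+\alpha\gamma,\qquad v-\alpha\gamma,\qquad v-\beta\gamma,\qquad v+\beta\gamma.
\]

We claim that adjacent intervals of the same level have values differing by at most $2\gamma$. This is clear at level $0$, and for two quarters of one interval. Otherwise, consider the two adjacent parents. If their values are equal, then so are the values of the touching quarters. If their values differ by $\gamma$ or $2\gamma$, then each value either stays fixed or moves by $\gamma$ toward the other. The claim follows by induction.

Every $g_j$ has integral $1$. For $y$ uniform in $[0,m)$, the sequence $m g_j(y)$ is a simple random walk stopped at $0$ and $m$, so it stops with probability $1$. Choose $J$ so that the active intervals of level $J$ have total length at most $\gamma$. Put $\psi_j(y)=\int_{-\infty}^y g_j$ and $\psi=\psi_J$. The set where $g_J=1$ has length at most $1$, which proves (b).

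If $\abs I>m$, then (a) holds with $\theta=0$. Otherwise, take the largest $j\le J$ with $\ell_j\ge\abs I$. The interval $I$ meets at most two intervals of level $j$. Let $\theta$ be the value of one of them. By the claim,
\[
 \abs{\psi_j(y)-\psi_j(y')-\theta(y-y')}\le2\gamma\abs I\qquad\text{for all }y,y'\in I.
\]
If $j=J$, we are done. If not, then $\ell_j<4\abs I$. The construction gives $\abs{\psi_{i+1}-\psi_i}\le\gamma\ell_{i+1}$ everywhere, so $\abs{\psi-\psi_j}\le\gamma\ell_j/3$. The total error is at most $(2+\frac83)\gamma\abs I$.
\end{proof}

Put $\zeta=\gamma/(2K)$.

\begin{lemma}
\label{L:slab}
Let $H>0$, and let $G$ be any set of vertices with $\omega_p\le\zeta H$. There is a schedule from $0$ to $H$, of slope at most $1+5d\kappa\gamma$, in which the number of lifts at vertices of $G$ is at most
\[
 (1+2\gamma)\frac HT\sum_{p\in G}N_p.
\]
\end{lemma}

\begin{proof}
Concatenate the translates of the optimal schedule by all integer multiples of $T$. This gives a doubly infinite sequence of causal fronts. Choose $\xi$ uniformly in $[0,T)$, and apply
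\[
 \Psi(y)=H\,\psi\bigl((y-\xi)/H\bigr)
\]
to every vertex value of every front. All sufficiently early fronts become $0$, and all sufficiently late fronts become $H$. Each lift either survives as a lift or changes nothing. Deleting repeated fronts leaves a schedule from $0$ to $H$.

Let $t$ be one of the original fronts and $\sigma$ a simplex, and fix a vertex $q$ of $\sigma$. The values of $t$ on $\sigma$ lie in an interval of length at most $\diam\sigma$. Property (a) of Lemma~\ref{L:stair} also holds for $\Psi$. So for some $\theta\in[0,1]$, every vertex $p$ of $\sigma$ satisfies
\[
 \Psi(t(p))-\Psi(t(q))=\theta\bigl(t(p)-t(q)\bigr)+f(p),\qquad\abs{f(p)}\le5\gamma\diam\sigma,
\]
where $f(q)=0$. By \eqref{eq:grad}, the new slope on $\sigma$ is at most $\theta+5d\kappa\gamma$.

Now consider a lift of $p\in G$ from $y$ to $y+h$ in the optimal schedule. Lemma~\ref{L:lower} gives $h\le2\zeta H$. Let $Z$ be the set of real numbers $z$ for which $z+HS$ meets $[y,y+h]$. Its measure is at most $(1+\gamma)H+Kh\le(1+2\gamma)H$. The translate of our lift by $jT$ survives only if $\xi-jT\in Z$. Summing over all integers $j$, the expected number of surviving translates is at most $(1+2\gamma)H/T$. Add this over all lifts at vertices of $G$, and fix a value of $\xi$ for which the total is at most its expectation.
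\end{proof}

\section{Well-Shaped Graded Meshes}
\label{S:graded}

We now divide the ground mesh into cells with a bounded number of vertices, find the best slab over each cell by exhaustive search, and repeat that slab until time $T$. Different cells have slabs of different heights, so near cell boundaries we make the vertices follow the clock in very small steps. We must choose the cells so that these expensive vertices contribute little to $W$.

\subsection*{Choosing the Cells}

We use a graded quadtree, as in mesh generation~\cite{BEG}, together with the shifting technique of Hochbaum and Maass~\cite{HM} and Arora~\cite{Arora}. The particular shifts are those of Chan~\cite{Chan}. Define two integer constants and a sizing function:
\[
 B=\ceil{\frac{4(1+\sqrt d)}{\zeta\gamma^3}},\qquad A=m^2B^{d+1},\qquad
 \rho(p)=\min_q\bigl(A\omega_q+\norm{p-q}\bigr).
\]
The minimum is over all vertices. The function $\rho$ is $1$-Lipschitz, and $\rho(p)\le A\omega_p$. Scale space and time together so that $\rho\le1$ at every vertex.

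Take a translate of the standard hierarchy of half-open dyadic cubes. A cube is \emph{admissible} if it contains a vertex and its side is at most $\rho(p)$ for every vertex $p$ that it contains. A \emph{cell} is a maximal admissible cube. Every vertex $p$ lies in exactly one cell $Q$. If $Q$ has side $a$, then
\begin{equation}
 a\le\rho(p)<2(1+\sqrt d)\,a,
 \label{eq:side}
\end{equation}
because the parent of $Q$ contains a vertex $q$ with $\rho(q)<2a$. We call $p$ \emph{good} if
\begin{equation}
 \boxed{\;\dist(p,\partial Q)\ge\gamma^2a\qquad\text{and}\qquad\omega_p\le\rho(p)/B\;}
 \label{eq:good}
\end{equation}
and \emph{bad} otherwise. By \eqref{eq:side}, every vertex of $Q$ has $\omega_p\ge a/A$, and every good vertex of $Q$ has $\omega_p\le\zeta\gamma^3a/2$.

\begin{lemma}
\label{L:cells}
Every cell contains $O(A^d)$ vertices. In $O(n^2)$ time, we can find a translate of the hierarchy, and its cells, such that $\sum_{p\text{ bad}}1/\omega_p=O(\gamma^2W)$.
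\end{lemma}

\begin{proof}
First, a ball of radius $R$ contains $O((1+R/r)^d)$ vertices with $\omega_p\ge r$. Indeed, for each such vertex, choose an incident simplex and shrink it toward the vertex until its diameter is $r$. The shrunken simplices lie in a ball of radius $R+r$, each has volume at least $(r/\kappa)^d/d!$, and they cover almost every point at most $d+1$ times. Taking $R=\sqrt d\,a$ and $r=a/A$ proves the first statement.

Suppose $p$ violates the second condition in \eqref{eq:good}. Charge $p$ to a vertex $q$ that attains $\rho(p)$. Then $\omega_p>A\omega_q/B$ and $\norm{p-q}<B\omega_p$. By the packing bound, for any $r$, only $O(B^d)$ of the vertices charged to $q$ have $r<\omega_p\le2r$. Summing over $r=2^iA\omega_q/B$ for $i\ge0$, we find that the vertices charged to $q$ contribute at most
\[
 O\bigl(B^{d+1}/(A\omega_q)\bigr)=O(\gamma^2/\omega_q)
\]
to $W$. So all such vertices together contribute $O(\gamma^2W)$, for any translate.

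For the first condition, let $D$ be the odd number in $\{m^2,m^2+1\}$. Translate by $(j/D,\dots,j/D)$, with $j$ uniform in $\{0,\dots,D-1\}$. For a fixed side $a=2^{-i}\le1$, the offset $j/D\bmod a$ is uniform over $D$ equally spaced values, because $D$ is odd. Hence a given vertex is within $\gamma^2a$ of a grid hyperplane of that level with probability at most $d(2\gamma^2+1/D)\le3d\gamma^2$. By \eqref{eq:side}, the side of its cell is one of $O(1)$ values that do not depend on $j$. So the vertices that violate the first condition contribute $O(\gamma^2W)$ in expectation, and we take the best $j$.

The degrees of $M$ are bounded, since its solid angles are bounded below. For each vertex, computing $\rho$ and testing the $O(1)$ candidate cubes for each $j$ therefore takes $O(n)$ time.
\end{proof}

\subsection*{Solving One Cell}

For a cell $Q$ of side $a$, define its \emph{period}
\[
 H_Q=\frac{T}{\ceil{T/(\gamma^3a)}}.
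\]
Then $H_Q\le\gamma^3a$, and either $H_Q=T$ or $H_Q>\gamma^3a/2$. A \emph{local schedule} for $Q$ is a schedule from $0$ to $H_Q$ on the vertices in $Q$ with two properties: all its vertex values are multiples of $H_Q/A$, and it has slope at most $1+7d\kappa\gamma$ on every simplex contained in $Q$. Its \emph{cost} is the number of lifts at good vertices.

\begin{lemma}
\label{L:local}
In constant time, we can find a local schedule for $Q$ of cost at most
\[
 (1+2\gamma)\frac{H_Q}{T}\sum_{p\in Q\text{ good}}N_p.
\]
\end{lemma}

\begin{proof}
If $H_Q=T$, start with the optimal schedule. Otherwise, the good vertices of $Q$ satisfy $\omega_p\le\zeta H_Q$, and we start with the schedule that Lemma~\ref{L:slab} gives for them. Restrict to the vertices in $Q$, round all values down to multiples of $H_Q/A$, and delete repeated fronts. Rounding creates no new lifts. Since $H_Q/A\le\gamma\omega_p$ for every vertex $p\in Q$, it adds at most $(d+1)\gamma\le2d\kappa\gamma$ to the slope. So a local schedule of the stated cost exists.

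A cheapest local schedule is a shortest path in the directed graph whose nodes are the permitted fronts and whose arcs are lifts, of cost $0$ or $1$. By Lemma~\ref{L:cells}, this graph has $(A+1)^{O(A^d)}$ nodes, which is a constant.
\end{proof}

\subsection*{Joining the Cells}

\begin{lemma}
\label{L:join}
After $O(n^2)$ preprocessing time, we can build, in constant time per element, a schedule from $0$ to $T$ with slope at most $1+11d\kappa\gamma$ and at most $(1+O(\gamma))\OPT(T)$ lifts.
\end{lemma}

\begin{proof}
Run a clock $s$ continuously from $0$ to $T$. Each cell $Q$ keeps its own front $t_Q$, initially $0$. Whenever $s<T$ is a multiple of $H_Q$, including $s=0$, we pause the clock and execute the local schedule of $Q$, translated to run from $s$ to $s+H_Q$. Cells that are due at the same moment take turns in a fixed order. Thus $\abs{t_Q(p)-s}\le H_Q$ at all times.

For a vertex $p$ in a cell $Q$ of side $a$, put $\chi_p=\min\{1,\dist(p,\partial Q)/(\gamma^2a)\}$ and
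\begin{equation}
 \boxed{\;v(p)=(1-\chi_p)\,s+\chi_p\,t_Q(p).\;}
 \label{eq:blend}
\end{equation}
The front $v$ moves monotonically from $0$ to $T$. We bound its slope on a simplex $\sigma$.

Suppose $\sigma$ lies in one cell $Q$, and fix a vertex $q$ of $\sigma$. For every vertex $p$ of $\sigma$,
\[
 v(p)-s=\chi_q\bigl(t_Q(p)-s\bigr)+(\chi_p-\chi_q)\bigl(t_Q(p)-s\bigr).
\]
The first term has slope at most $1+7d\kappa\gamma$. The second has absolute value at most $H_Q\diam\sigma/(\gamma^2a)\le\gamma\diam\sigma$, so by \eqref{eq:grad} it has slope at most $(d+1)\kappa\gamma$.

Suppose instead that $\sigma$ lies in no single cell. Then each of its vertices $p$ is within $\diam\sigma$ of the boundary of its own cell $Q$. Hence $\abs{v(p)-s}\le\chi_pH_Q\le\gamma\diam\sigma$, and the slope is at most $(d+1)\kappa\gamma$. In both cases, $v$ has slope at most $1+9d\kappa\gamma$.

The front that we output agrees with $v$ at good vertices. These have $\chi_p=1$, so they move only when their local schedules lift them. At a bad vertex $p$, we round $v(p)$ down to a multiple of $T/n_p$, where $n_p=\ceil{T/(\gamma\omega_p)}$. If several rounded values change at the same instant, we perform those lifts in order of vertex index. Every output front is within $\gamma\omega_p$ of the current $v$ at each vertex $p$, so its slope is at most $1+11d\kappa\gamma$.

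Each local schedule runs $T/H_Q$ times. By Lemma~\ref{L:local}, the good vertices are lifted at most $(1+2\gamma)\sum_{p\text{ good}}N_p$ times in all. A bad vertex is lifted at most $n_p\le N_p+T/(\gamma\omega_p)$ times, since $N_p\ge1$. By Lemmas~\ref{L:cells} and~\ref{L:lower}, the total is at most
\[
 (1+2\gamma)\OPT(T)+O(\gamma TW)=(1+O(\gamma))\OPT(T).
\]

Finally, we give each output lift a key that records its place in this process. We compare clock values first. At equal clock values, lifts caused by the clock come first, by vertex index, followed by the others, by cell and position in the local schedule. The value $v(p)$ gains $H_Q$ in every period, following one pattern of constant size. So the next lift of $p$ and its key can be computed in constant time, and we can use the procedure from the proof of Theorem~\ref{Th:any}.
\end{proof}

\begin{theorem}
\label{Th:scheme}
Fix $d$, $\kappa$, and $\delta>0$. Given a ground mesh in $\Real^d$ with $n$ vertices whose simplices have aspect ratio at most $\kappa$, and any $T>0$, we can build a causal mesh of $X\times[0,T]$ with at most
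\[
 (1+\delta)\OPT(T)+n
\]
tents. The algorithm is deterministic and takes $O(n^2)$ time plus constant time per element.
\end{theorem}

\begin{proof}
Let $c=1+11d\kappa\gamma$. Apply Lemma~\ref{L:join} with target time $cT$, and divide all time values by $c$. The result is a causal schedule from $0$ to $T$ with at most $(1+O(\gamma))\OPT(cT)$ lifts. One way to reach time $cT$ is to follow an optimal schedule to time $T$ and then use Theorem~\ref{Th:any}. With Lemma~\ref{L:lower}, this gives
\[
 \OPT(cT)\le\OPT(T)+\tfrac{d+1}2(c-1)TW+n\le(1+O(\gamma))\OPT(T)+n.
\]
Since $n\le\OPT(T)$, our schedule has at most $(1+O(\gamma))\OPT(T)+n$ lifts. Now choose $m$ large enough.
\end{proof}

The additive term is one tent per vertex, regardless of $T$. It is at most $\delta\,\OPT(T)$ once $T$ is at least $2/\delta$ times the harmonic mean of the numbers $\omega_p$.

\section{A Lower Bound in Higher Dimensions}
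\label{S:lower}

We return to arbitrary meshes. Inequality \eqref{eq:grad} can be nearly tight on a very flat simplex, where the gradients of the barycentric coordinates are almost parallel. A single flat simplex is easy to handle, because its vertices can take their long steps at different times. We will build a mesh in which every sizable part of a certain vertex set contains $d-1$ vertices of one flat simplex, so that staggering the steps does not help.

Let $k=d-1$ and $U=\{1,\dots,k\}^r$. A \emph{line} is a set of $k$ points of $U$ obtained by fixing the coordinates outside a nonempty index set $J$ and letting the coordinates in $J$ take a common value. Let $E$ be the set of lines. We use two known results.
\begin{itemize}
\item \emph{The density Hales--Jewett theorem}~\cite{FK}. For every $k$ and $\mu>0$, if $r$ is large enough, then every subset of $U$ with more than $\mu\abs U$ points contains a line.
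\item \emph{Bing's extension lemma}~\cite[\S I.2]{Bing}; see~\cite{AP} for the statement in all dimensions. A finite geometric simplicial complex in the interior of a $d$-simplex $\Delta$ is a subcomplex of some triangulation of $\Delta$.
\end{itemize}
Lee and Nevo~\cite{LN} used piecewise-linear embeddings of the hypergraph $(U,E)$ to obtain complexes of large chromatic number. Dobbins and Lee~\cite{DL} used the density theorem to construct polytopes with large transversal ratio. We need an embedding in the same spirit, and include a proof.

\begin{lemma}
\label{L:embed}
Let $d\ge6$. We can place the points of $U$, and one extra point $a_e$ for each line $e$, at distinct positions in $\Real^{d-1}$ so that every $\tau_e=\conv(e\cup\{a_e\})$ is a $(d-1)$-simplex, and any two of these simplices are disjoint or meet only in a common vertex from $U$.
\end{lemma}

\begin{proof}
Identify the $k$ letters with the vertices of a convex polygon in $\Real^2$, so that $U\subset\Real^{2r}$. Each line becomes the vertex set of a convex polygon. Its plane is obtained by letting the common value range over $\Real^2$.

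Take two distinct lines $e,e'$, with index sets $J,J'$. If $J=J'$, their planes are disjoint. Otherwise, say $j\in J\setminus J'$. At any common point of the planes, the common value for $e$ equals the fixed $j$th letter of $e'$. So there is at most one common point. It belongs to $U$, and hence to both lines. The affine hull of two planes has dimension at most $5\le d-1$, so a generic linear map to $\Real^{d-1}$ is injective on every such hull. Apply this map, and place $a_e$ at the centroid of $e$.

Two disjoint polygons are strictly separated by a hyperplane. If two polygons share a vertex $p$, their tangent cones at $p$ are pointed and meet only at $p$. Then some hyperplane through $p$ strictly separates the other points of $e\cup\{a_e\}$ from the other points of $e'\cup\{a_{e'}\}$. Both kinds of separation persist under a small perturbation of all the points, if we translate the hyperplane along with $p$. A generic perturbation makes each set $e\cup\{a_e\}$, which has $d$ points, affinely independent.
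\end{proof}

\begin{lemma}
\label{L:sliver}
Let $d\ge6$ and $0<\e<1$. There is a triangulation $M$ of a $d$-simplex, whose vertices include the points of $U$, a vertex $o$, and a vertex $q_e$ for each line $e$, such that $W\le\abs U+\e\abs E+k$ and every causal front satisfies
\begin{equation}
 \boxed{\;\Bigl|\,\sum_{p\in e}t(p)-(k-\e)\,t(o)-\e\,t(q_e)\Bigr|\le1\qquad\text{for every }e\in E.\;}
 \label{eq:sliver}
\end{equation}
\end{lemma}

\begin{proof}
Place the configuration of Lemma~\ref{L:embed} in the hyperplane $x_d=1$ of $\Real^d$. Let $o$ be the origin, and for the moment put $q_e=\frac1\e\sum_{p\in e}p$. The two $d$-simplices with base $\tau_e$ and apexes $o$ and $q_e$ lie on opposite sides of this hyperplane, and both lie in the cone generated by $\tau_e$. The cones of two different lines meet only at $o$ or along the ray through a common vertex $p$. The simplex with apex $o$ meets that ray in the edge $op$, and the simplex with apex $q_e$ meets it only at $p$. So these $2\abs E$ simplices form a geometric complex. Extend it to a triangulation of a large simplex that contains it in its interior.

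Let $\nu_e$ be the unit normal to the hyperplane through $o$ and $e$, pointing to the side that contains $a_e$. For small $w>0$, move each $q_e$ to
\[
 q_e=\frac1\e\Bigl(\sum_{p\in e}p+w\nu_e\Bigr).
\]
A small motion of interior vertices preserves the triangulation. All coordinates of $q_e$ in the basis $e\cup\{a_e\}$ are now positive, so the segment $oq_e$ crosses the relative interior of $\tau_e$. We can therefore perform a bistellar flip. It replaces the two simplices on $\tau_e$ by $d$ simplices, each spanned by $o$, $q_e$, and all but one vertex of $\tau_e$, and it leaves the boundary of their union unchanged. Do this for every line. One of the new simplices is the \emph{sliver} $\conv(e\cup\{o,q_e\})$. As $w\to0$, every simplex other than a sliver converges to a nondegenerate simplex, so its altitudes stay bounded below.

For any affine function $t$ on the sliver of $e$, the definition of $q_e$ gives
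\begin{equation}
 -w\,\nabla t\cdot\nu_e=\sum_{p\in e}t(p)-(k-\e)\,t(o)-\e\,t(q_e).
 \label{eq:normal}
\end{equation}
The component of $\nabla t$ orthogonal to $\nu_e$ is determined by the values on $e\cup\{o\}$, independently of $w$. Applying these facts to the barycentric coordinates, we find that as $w\to0$,
\[
 w/\omega_p\to1\quad(p\in U),\qquad w/\omega_o\to k-\e,\qquad w/\omega_{q_e}\to\e,
\]
while $w/\omega_p\to0$ for all other vertices. So $wW\le\abs U+\e\abs E+k$ when $w$ is small enough. Scale the mesh by $1/w$. The bound on $W$ follows, and \eqref{eq:normal} gives \eqref{eq:sliver}.
\end{proof}

\begin{theorem}
\label{Th:lower}
For every $d\ge6$ and $\delta>0$, there is a triangulation of a $d$-simplex such that
\[
 \OPT(T)\ge\Bigl(\frac{d-1}2-\delta\Bigr)TW\qquad\text{for all }T>0.
\]
\end{theorem}

\begin{proof}
Fix a small $\eta\in(0,1)$, and put $h=2/k+\eta$. Choose $r$ so that $\abs U\ge k/\eta$ and every subset of $U$ with more than $\eta^2\abs U$ points contains a line. Apply Lemma~\ref{L:sliver} with $\e=\eta/\abs E$. Then $W\le(1+2\eta)\abs U$. Since $\OPT(jT)\le j\,\OPT(T)$ for every positive integer $j$, it is enough to treat $T\ge\eta$.

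Divide the fronts of an optimal schedule into \emph{phases} according to the value of $\lfloor t(o)/\eta\rfloor$. There are at most $2T/\eta$ phases, and every lift at a vertex of $U$ happens within one phase. Fix a phase. Let $y_p$ be the advance of vertex $p$ from its first front to its last, and let $z=\e\sum_e y_{q_e}$. We have $y_o<\eta$. Applying \eqref{eq:sliver} to the first and last fronts gives
\[
 \sum_{p\in e}y_p\le2+k\eta+z=kh+z\qquad\text{for every line }e.
\]
Consequently, the set of $p\in U$ with $y_p>h+z$ contains no line, so it has at most $\eta^2\abs U$ points. Each of them lies on a line and therefore has $y_p\le kh+z$. A vertex that is not lifted has $y_p=0$. Thus, if the phase contains $L$ lifts,
\[
 \sum_{p\in U}y_p\le hL+z\abs U+kh\eta^2\abs U.
\]
Now sum over the phases. The values of $z$ add up to at most $\e\abs E\,T=\eta T$, so
\[
 T\abs U\le h\,\OPT(T)+\eta T\abs U+2kh\eta T\abs U.
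\]
For small $\eta$, it follows that
\[
 \frac{\OPT(T)}{TW}\ge\frac1{1+2\eta}\Bigl(\frac{1-\eta}{h}-2k\eta\Bigr).
\]
The right side tends to $k/2=(d-1)/2$ as $\eta\to0$.
\end{proof}

\section{Further Research}
\label{S:outro}

Let $C_d$ be the least constant such that $\OPT(T)\le C_dTW+n$ for all ground meshes in $\Real^d$ and all $T$. We have shown that $C_d\le(d+1)/2$ for all $d$, and that $C_d\ge(d-1)/2$ for $d\ge6$. We have not determined the exact value. In the plane, our bounds give only $1/2\le C_2\le3/2$. Can planarity be used to lower the upper bound?

The algorithm of Theorem~\ref{Th:any} is very simple, but we have not tested it. Greedy tent pitching often exceeds its guarantee and may do better on typical inputs. The constants in Theorem~\ref{Th:scheme} are far too large for practical use, and it would be useful to reduce them. We also do not know whether that theorem holds without a bound on the aspect ratio, or whether computing $\OPT(T)$ exactly is NP-hard.

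Finally, our optimum is taken over tents with vertical poles above a fixed ground mesh, and our schedules need the wave speed in advance. How close to optimal can one get when the wave speed is revealed only by the solver, or when vertices may move and the front may be remeshed?

\end{document}
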